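\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\newcommand{\Cb}{C^1_{\rm b}(\R^3)}

\title{Numerical Analysis of the Collocation Boundary Element Method
on Unstructured Surface Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collocation at the centroids of flat panels is a standard discretization of the
single-layer equation in three dimensions. Its stability on general triangulations
is a long-standing open problem. We show that the answer depends on the shape of
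the triangles. On every polyhedral surface there is a conforming triangulation whose
uniform refinements make the method fail for some continuously differentiable data.
On the other hand, the method is stable and converges at the optimal order on plates
and on smooth closed surfaces if all angles of the triangles are at least $30^\circ$.
The same holds on a class of polyhedra that includes the orthogonal ones, with
$45^\circ$ next to the edges. The stability constant is independent of the size,
grading and connectivity of the mesh.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The charge density $\sigma$ on a conducting surface $\Gamma\subset\R^3$ with prescribed
potential $f$ solves the first-kind integral equation
\begin{equation}\label{model}
V\sigma(x):=\int_\Gamma\frac{\sigma(y)}{4\pi|x-y|}\dd S(y)=f(x)\qquad x\in\Gamma .
\end{equation}
The simplest way to solve it is to cut $\Gamma$ into panels, take $\sigma$ constant on
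each, and impose \eqref{model} at the centroids. This scheme goes back to Maxwell's
computation of the capacity of a square plate \cite{maxwell}. It is the basic example
of the method of moments \cite{harrington} and underlies capacitance solvers such as
FastCap \cite{fastcap}. Each matrix entry needs one surface integration, whereas the
Galerkin method needs two.

The theory of the two methods is very unequal. Galerkin's method is stable on every
mesh. For collocation, the monographs \cite{sauter,steinbach} record stability in three
dimensions as an open question, in particular for first-kind equations on polyhedra.
Much more is known on curves. Arnold and Wendland \cite{arnold} identified nodal
collocation by splines of odd degree with a Galerkin method. Splines of even degree
were treated in \cite{saranen}, polygons in \cite{cs}, and oversampled collocation in
\cite{maierhofer}. On surfaces, the closest results known to us are those of Costabel
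and McLean \cite{cm} for the torus and of Costabel, Penzel and Schneider \cite{cps} for
a rectangular screen. Both concern tensor-product splines on uniform grids. The
results for second-kind equations (see \cite{atkinson}) use the presence of an identity
term, which \eqref{model} lacks. We know of no earlier stability proof for centroid
collocation of \eqref{model} on unstructured surface meshes, and of no earlier
counterexample.

There are two obstacles. Point evaluation is unbounded on the trace space
$H^{1/2}(\Gamma)$, so the collocation matrix differs from the Galerkin matrix by a term
that is neither small nor compact. Moreover, an unstructured mesh has no translation
symmetry, so the matrix has no Fourier symbol.

This paper gives a counterexample and a positive result.
Theorem \ref{thm:divergence} shows that conformity, shape regularity and
quasi-uniformity together do not imply convergence, on any polyhedral surface.
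Theorems \ref{thm:stability} and \ref{thm:convergence} show that, under an explicit
angle condition, the collocation matrix is coercive in the energy norm and the
collocation solution $\sigma_h$ satisfies
\begin{equation}
\|\sigma-\sigma_h\|_V\le C_\alpha
\Big(\sum_T h_T^{1+2\alpha}|\sigma|^2_{H^\alpha(T)}\Big)^{1/2}\qquad 0<\alpha\le1 .
\end{equation}
Here $\|\cdot\|_V$ is the energy norm and $h_T$ is the diameter of the panel $T$.
This is the order of the Galerkin method. The angle condition is sufficient, and we do
not claim that it is sharp. Polyhedra with acute dihedral angles are not covered by
the positive result.

The use of a variational form is suggested by the analysis of multiple scattering theory by Li, Chen and Gao
\cite{lcg}. Their trial functions solve the differential equation exactly in disjoint
muffin-tin regions. They turn the non-variational secular equation into a
Petrov--Galerkin problem by mollifying the test functions. They then show, one region
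at a time, that mollification costs only a fraction $\gamma<1$ of the energy
\cite[Lemma 3.2]{lcg}. We give each panel a muffin-tin cell in $\R^3$ and prove a
similar bound. In \cite{lcg} the fraction is controlled by taking the angular-momentum
cut-off large. No such parameter is available here, and the main work is a
scale-invariant inequality on a single triangle. Two further ideas are borrowed.
Smearing point charges over spheres is due to Onsager \cite{onsager}, and is used to
localize Coulomb energies in, for example, \cite{rougerie}. Detecting instability from
a lattice symbol is standard, see \cite{cm} and, for the discrete dipole
approximation, \cite{cdn}.

\vskip 0.3cm
\noindent{\bf Outline.}
Section \ref{sec:method} describes the scheme and the mesh condition.
Section \ref{sec:analysis} states the stability, convergence and divergence theorems.
Section \ref{sec:examples} applies them to plates, polyhedra and smooth surfaces, and
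Section \ref{sec:conclusions} lists what remains open.
Appendix \ref{app:proofs} contains the proofs, and Appendix \ref{app:triangle} the
explicit estimates on a triangle.

\vskip 0.3cm
\noindent{\bf Notations.}
All densities and potentials are real. The constants $C$ and $c$ are positive and
independent of the mesh size. We write $\|\cdot\|_G$ for the norm of $L^2(G)$ and
$\mean{u}{G}$ for the mean of $u$ over $G$. The space $\Cb$ consists of the $C^1$
functions that are bounded together with their gradients.

\begin{center}
\begin{tabular}{ll}
\toprule
$x_T,\ \nu_T,\ h_T,\ |T|$ & centroid, unit normal, diameter and area of a panel $T$\\
$h$ & largest $h_T$ in the mesh\\
$B_T,\ r_T$ & ball centred at $x_T$, and its radius $r_T=\frac12\dist(x_T,\partial T)$\\
$D_T$ & the disc $B_T\cap T$\\
$\omega_T^s,\ N_T^\pm$ & muffin-tin cell and overlap numbers (Section \ref{sec:cells})\\
$q_T(\tau)$ & the charge $\int_T\tau$\\
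$\ell_T(u)$ & the quadrature defect $u(x_T)-\mean{u}{T}$\\
${\rm d}S_T$ & surface measure on $T$\\
\bottomrule
\end{tabular}
\end{center}

\section{The collocation method}
\label{sec:method}

\subsection{The single-layer equation}

By a \emph{polyhedral surface} $\Gamma$ we mean the boundary of a bounded Lipschitz
polyhedron, or a plane polygon (a plate). The integral in \eqref{model} defines
$V\sigma$ on all of $\R^3$, and $-\Delta V\sigma=\sigma\dd S$. Set
\[
a(\sigma,\tau):=\int_\Gamma\tau\,V\sigma=\int_{\R^3}\nabla V\sigma\cdot\nabla V\tau,
\qquad \|\sigma\|_V:=a(\sigma,\sigma)^{1/2}.
\]
The energy space $\mathcal H$ is the completion of $C(\Gamma)$ in this norm. It contains
$L^2(\Gamma)$, and equals $H^{-1/2}(\Gamma)$ for a closed surface and
$\widetilde H^{-1/2}(\Gamma)$ for a plate. For each $f\in\Cb$, equation \eqref{model}
has exactly one solution in $\mathcal H$, see \cite{sauter}.

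\subsection{Centroid collocation}

A \emph{mesh} is a finite partition of $\Gamma$ into flat triangles. Hanging nodes and
arbitrary grading are allowed. Let $X_h$ be the space of functions $\tau$ that take a
constant value $\tau_T$ on each triangle. The method seeks $\sigma_h\in X_h$ with
\begin{equation}\label{collocation}
V\sigma_h(x_T)=f(x_T)\qquad\text{for every panel }T .
\end{equation}

\subsection{The muffin-tin cells}
\label{sec:cells}

For $s\ge1$, attach to each panel the open bipyramid
\[
\omega_T^s:=\big\{y+z\nu_T~\big|~y\in T,\ |z|<s\,\dist(y,\partial T)\big\}.
\]
It contains $B_T$, and $T$ cuts it into two halves $\omega_T^{s,\pm}$. Cells of coplanar
panels are disjoint, but cells of different faces may overlap. Let $N_T^\pm$ be the
essential supremum over $x\in\omega_T^{s,\pm}$ of the number of cells containing $x$.
We call the mesh \emph{$s$-admissible} if every panel satisfies the following.
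\begin{itemize}
\item[(A1)] $\omega_T^s\cap\Gamma\subset T$.
\item[(A2)] Either $N_T^+=N_T^-=1$ and the angles of $T$ are at least
$\vartheta_1:=30^\circ$, or $N_T^++N_T^-\le4$ and the angles of $T$ are at least
$\vartheta_2:=45^\circ$.
\end{itemize}
In particular, almost every point of $\R^3$ lies in at most three cells. In the
examples of Section \ref{sec:examples}, these requirements reduce to the angle bounds
once $h$ is small, whatever the value of $s$.

\section{Numerical analysis of the collocation approximations}
\label{sec:analysis}

We first study potentials on a single cell. We then write \eqref{collocation} in
variational form and add up the local estimates. The error bounds and the
counterexample come last.

\subsection{Discrete potentials on a cell}

By (A1), the potential $u=V\tau$ of any $\tau\in X_h$ solves
\begin{equation}\label{local}
-\Delta u=\frac{q}{|T|}\dd S_T
\end{equation}
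in the cell of $T$, with $q=q_T(\tau)$. The rest of the mesh contributes only a
harmonic function there. The first lemma, proved in Appendix \ref{app:local}, uses
this to control point values by the energy.

\begin{lemma}\label{lem:local}
Let $2<p\le\infty$. Suppose that $u\in H^1(\omega_T^1)$ satisfies
$-\Delta u=\eta\dd S_T$ in $B_T$, with $\eta\in L^p(D_T)$. Then $u$ is continuous in
$B_T$, and
\begin{align}
u(x_T)&=\mean{u}{\partial B_T}
+\frac1{4\pi}\int_{D_T}\Big(\frac1{|y-x_T|}-\frac1{r_T}\Big)\eta(y)\dd S(y),
\label{meanvalue}\\
h_T^{1/2}|\ell_T(u)|&\le C\Big(\|\nabla u\|_{\omega_T^1}
+h_T^{3/2-2/p}\inf_{c\in\R}\|\eta-c\|_{L^p(D_T)}\Big).\label{defect}
\end{align}
If $\eta=q/|T|$ is constant, then also
\begin{equation}\label{inverse}
h_T^{-1/2}|q|\le C\|\nabla u\|_{\omega_T^1}.
\end{equation}
The constants depend only on $p$ and on a lower bound for the angles of $T$.
\end{lemma}

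These bounds give continuity of the scheme. Coercivity needs a one-sided bound on
$q\,\ell_T(u)$ with a specific constant. We prove it first on the infinite prism
$T\times\R$, with coordinates $(y,z)$ and $T$ placed in the plane $z=0$.

\begin{lemma}\label{lem:prism}
There is an absolute constant $c_0>0$ with the following property. Let $N\in\{1,2\}$,
and let the angles of $T$ be at least $\vartheta_N$. If $u$ is even in $z$, has
$\nabla u\in L^2(T\times\R)$, and solves \eqref{local} in the interior of $T\times\R$,
then
\begin{equation}\label{prism}
q\,\ell_T(u)+\frac1N\|\nabla u\|^2_{T\times\R}\ge c_0|T|^{-1/2}q^2 .
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:prism}. Since \eqref{prism} has room to spare, the
prism can be replaced by a steep bipyramid (Appendix \ref{app:cell}).

\begin{lemma}\label{lem:cell}
There are absolute constants $s_0\ge1$ and $\delta\in(0,1)$ with the following property.
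Let $N\in\{1,2\}$, and let the angles of $T$ be at least $\vartheta_N$. If
$u\in H^1(\omega_T^{s_0})$ is even in $z$ and solves \eqref{local} in $\omega_T^{s_0}$,
then
\begin{equation}\label{cell}
-q\,\ell_T(u)\le\frac{1-\delta}{N}\|\nabla u\|^2_{\omega_T^{s_0}} .
\end{equation}
\end{lemma}

From now on \emph{admissible} means $s_0$-admissible, and $\omega_T:=\omega_T^{s_0}$.

\subsection{Equivalent variational form}

For $\sigma,\tau\in X_h$ define $a_h(\sigma,\tau):=\sum_Tq_T(\tau)\,V\sigma(x_T)$.
Then \eqref{collocation} is equivalent to
\begin{equation}\label{variational}
a_h(\sigma_h,\tau)=\sum_Tq_T(\tau)f(x_T)\qquad\forall~\tau\in X_h .
\end{equation}
Let $\mathcal M\tau$ be the measure that spreads each charge $q_T(\tau)$ uniformly over
the sphere $\partial B_T$. It has finite energy, and on an admissible mesh
\eqref{meanvalue} gives
\begin{equation}\label{petrov}
a_h(\sigma,\tau)=a(\sigma,\mathcal M\tau)+\frac14\sum_Tr_T|T|\sigma_T\tau_T
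=a(\sigma,\tau)+\sum_Tq_T(\tau)\,\ell_T(V\sigma).
\end{equation}
Thus collocation is a Petrov--Galerkin scheme with mollified test charges and a
positive diagonal term. It differs from the Galerkin scheme by one term for each
cell. Lemma \ref{lem:cell} says that these terms cannot use up the whole energy,
which leads to the next theorem (Appendix \ref{app:stability}).

\begin{theorem}\label{thm:stability}
On every admissible mesh of every polyhedral surface,
\begin{equation}\label{coercive}
a_h(\tau,\tau)\ge\delta\|\tau\|_V^2,\qquad
|a_h(\sigma,\tau)|\le C\|\sigma\|_V\|\tau\|_V\qquad\forall~\sigma,\tau\in X_h,
\end{equation}
with absolute constants $\delta$ and $C$. In particular, \eqref{collocation} is uniquely
solvable.
\end{theorem}

\subsection{Convergence and {\em a priori} error estimates}

For a density that belongs to $L^p$ on each disc $D_T$, put
\[
\osc_p(\sigma):=\Big(\sum_Th_T^{3-4/p}\inf_{c\in\R}\|\sigma-c\|^2_{L^p(D_T)}\Big)^{1/2}.
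\]
The discs stay away from the edges of $\Gamma$, so this quantity is finite for
densities with edge singularities. The following theorem is proved in
Appendix \ref{app:convergence}.

\begin{theorem}\label{thm:convergence}
Let $\sigma\in\mathcal H$ solve \eqref{model}, and let $\sigma_h$ solve
\eqref{collocation} on an admissible mesh.
\begin{itemize}
\item[\rm(a)] If $p>2$, $\sigma|_{D_T}\in L^p(D_T)$ for all $T$, and $f$ is continuous
near the centroids, then
\[
\|\sigma-\sigma_h\|_V\le C_p\Big(\inf_{\tau\in X_h}\|\sigma-\tau\|_V+\osc_p(\sigma)\Big).
\]
\item[\rm(b)] If $0<\alpha\le1$, $\sigma\in L^2(\Gamma)$, $\sigma|_T\in H^\alpha(T)$ for
all $T$, and $f$ is continuous near the centroids, then
\[
\|\sigma-\sigma_h\|_V\le C_\alpha
\Big(\sum_Th_T^{1+2\alpha}|\sigma|^2_{H^\alpha(T)}\Big)^{1/2}.
\]
\item[\rm(c)] If $f\in\Cb$, then $\|\sigma-\sigma_h\|_V\to0$ along every sequence of
admissible meshes of $\Gamma$ with $h\to0$.
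\end{itemize}
The constants $C_p$ and $C_\alpha$ depend only on $p$ and $\alpha$, respectively.
\end{theorem}

\subsection{Divergence on shape-regular meshes}

For the Galerkin method, part (c) holds with no condition on the angles. For
collocation it is false even for uniform refinements of a fixed mesh. Given a
conforming mesh $\mathcal T_1$, let $\mathcal T_n$ be obtained by dividing each triangle
into $n^2$ congruent triangles similar to it. This family is conforming, shape-regular
and quasi-uniform.

\begin{theorem}\label{thm:divergence}
There is a nondegenerate triangle $T_*$ with the following property. Let $\mathcal T_1$
be a conforming mesh of a polyhedral surface that contains a triangle similar to $T_*$.
Then either the collocation matrix of $\mathcal T_n$ is singular for infinitely many
$n$, or there is an $f\in\Cb$ whose collocation solutions satisfy
\[
\limsup_{n\to\infty}\|\sigma_{h_n}\|_V=\infty .
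\]
\end{theorem}

Every polyhedral surface has such a mesh: put a small copy of $T_*$ inside a face and
triangulate the rest. The proof, in Appendix \ref{app:divergence}, finds a checkerboard
density on a plane lattice of triangles whose potential vanishes at every centroid.

\begin{remark}\label{rem:square}
Theorems \ref{thm:stability} and \ref{thm:convergence} remain true if some or all panels
are squares, subject to {\rm(A1)} and $N_T^++N_T^-\le4$. The only step that depends on
the shape is Lemma \ref{lem:prism}, which is checked for squares at the end of
Appendix \ref{app:triangle}.
\end{remark}

\section{Examples}
\label{sec:examples}

The claims in this section are verified in Appendix \ref{app:examples}.

\vskip 0.3cm
\noindent{\bf Example 1} (plates).
Every mesh of a plane polygon with angles at least $30^\circ$ is admissible. No
restriction on $h$ is needed.

\vskip 0.3cm
\noindent{\bf Example 2} (polyhedra).
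Let $\Gamma$ bound a Lipschitz polyhedron of one of the following two types:
\begin{itemize}
\item[(i)] all faces are parallel to the coordinate planes;
\item[(ii)] the polyhedron is convex, three faces meet at each vertex, and all dihedral
angles are at least $90^\circ$.
\end{itemize}
For $h\le h_0(\Gamma)$, a mesh is admissible if all its angles are at least $30^\circ$,
and at least $45^\circ$ in those triangles whose cell overlaps another cell. The latter
triangles lie within a distance $Ch$ of the edges. In particular, all sufficiently fine
meshes of right isosceles triangles or squares on a polyhedron of type (i) are covered,
however strongly they are graded.

\vskip 0.3cm
\noindent{\bf Example 3} (smooth surfaces).
Let $\Sigma$ be a smooth closed surface. Let $\Gamma$ be formed by a conforming
quasi-uniform mesh with vertices on $\Sigma$ and angles at least $30^\circ$, such that
the nearest-point projection $\mathsf p:\Gamma\to\Sigma$ is bijective. (This angle bound
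is the one targeted by Chew's surface meshing algorithm \cite{chew}.) For small $h$ the
mesh is admissible. If $f$ is smooth on $\R^3$ and $\sigma$ solves the single-layer
equation on $\Sigma$, then the solution of \eqref{collocation} on $\Gamma$ satisfies
\begin{equation}\label{smooth}
\|\sigma\circ\mathsf p-\sigma_h\|_V\le Ch^{3/2}.
\end{equation}

\section{Concluding remarks}
\label{sec:conclusions}

The usual mesh hypotheses of boundary element theory do not imply the stability of
centroid collocation. A quantitative bound on the angles does imply it on the surfaces
of Section \ref{sec:examples}, and no further structure of the mesh is needed.

Three points remain open. First, the critical angle is unknown. A rough evaluation of
the series \eqref{series}, which plays no part in the proofs, suggests that $T_*$ can be
taken with smallest angle near $1.3^\circ$, far below our sufficient bound. Second, the
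constants $s_0$ and $\delta$ are absolute, but they come from a compactness argument
and are not explicit. Third, we have not treated acute dihedral angles, or vertices at
which more cells overlap than (A2) permits. There one may replace $u(x_T)$ by
$\mean{u}{T}$ on the panels that violate (A1) or (A2). Their terms then disappear from
the last sum in \eqref{petrov}, and the proof of coercivity is unchanged. Whether the
unmodified method is stable near such edges on well-shaped meshes is not decided here.

\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:local}}
\label{app:local}

\begin{proof}
Since $p>2$, the potential of $\eta1_{D_T}$ is continuous. Its difference from $u$ is
harmonic in $B_T$. For $y\in B_T$, the mean of $|\cdot-y|^{-1}$ over $\partial B_T$ is
$1/r_T$. The mean value property therefore gives \eqref{meanvalue}.

Scale so that $h_T=1$. The trace and Poincar\'e inequalities on $\omega_T^1$ bound
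$|\mean{u}{\partial B_T}-\mean{u}{T}|$ by $C\|\nabla u\|_{\omega_T^1}$. With
\eqref{meanvalue} and H\"older's inequality, this yields
\[
|\ell_T(u)|\le C\big(\|\nabla u\|_{\omega_T^1}+\|\eta\|_{L^p(D_T)}\big).
\]
Take a radial bump $\psi\in C_c^\infty(B_T)$ with $\int_{D_T}\psi=1$. From
$\int_{D_T}\eta\psi=\int\nabla u\cdot\nabla\psi$ we get, for every constant $c$,
\[
|c|\le C\big(\|\nabla u\|_{\omega_T^1}+\|\eta-c\|_{L^p(D_T)}\big).
\]
The two bounds imply \eqref{defect} and \eqref{inverse}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:prism}}
\label{app:prism}

\begin{proof}
\emph{Step 1: normalization.}
Inequality \eqref{prism} is invariant under dilations with $q$ fixed. We may thus take
$x_T=0$ and
\[
|T|=A:=9\cot\vartheta_N .
\]
Let $\rho=\dist(0,\partial T)$. The height over the longest side is $3\rho$. If
$\phi_1,\phi_2$ are the angles adjacent to that side, then
$|T|=\frac92\rho^2(\cot\phi_1+\cot\phi_2)\le\rho^2A$. Hence $\rho\ge1$, and the open unit
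disc $D$ lies in $T$.

Let $\chi$ be the sum of the cotangents of the three angles. It equals the sum of the
squared sides divided by $4A$, and $\chi\ge\sqrt3$. Moving two angles apart while keeping
their sum fixed increases
$\cot\phi_1+\cot\phi_2=\sin(\phi_1+\phi_2)/(\sin\phi_1\sin\phi_2)$. So $\chi$ is largest
when two angles equal $\vartheta_N$. We obtain
\begin{equation}\label{parameters}
A=9\sqrt3,\ \ \chi\le5/\sqrt3\quad(N=1),\qquad\quad A=9,\ \ \chi\le2\quad(N=2).
\end{equation}

\emph{Step 2: reduction to the plane.}
Let $U=U(\cdot,\kappa)$ be the Fourier transform of $u$ in $z$. Because
$\nabla u\in L^2$ and $u$ is even, for almost every $\kappa>0$ the function $U$ is real,
belongs to $H^1(T)$, and solves $(-\Delta+\kappa^2)U=q/A$ in $T$. Write
$(U,W)_\kappa=\int_T\nabla U\cdot\nabla W+\kappa^2UW$, with norm $\|\cdot\|_\kappa$.
Plancherel's theorem gives
\begin{equation}\label{plancherel}
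\|\nabla u\|^2_{T\times\R}=\frac1\pi\int_0^\infty\|U\|_\kappa^2\dd\kappa .
\end{equation}
A solution of $\Delta W=\kappa^2W$ in $D$ satisfies $W(0)=\theta\mean{W}{D}$, where
\[
\frac1{\theta}=\frac{2I_1(\kappa)}{\kappa}=\sum_{j\ge0}\frac{(\kappa^2/4)^j}{j!\,(j+1)!} .
\]
Since $(j+1)!\ge2^j$, the series shows that
\begin{equation}\label{theta}
e^{-\kappa^2/8}\le\theta\le(1+\kappa^2/8)^{-1}.
\end{equation}
Applying the mean value formula to $W=U-q/(\kappa^2A)$, we find
\begin{equation}\label{slice}
U(0)-\mean{U}{T}=\Lambda(U)+\frac{(1-\theta)q}{\kappa^2A},
\qquad \Lambda(W):=\theta\mean{W}{D}-\mean{W}{T}.
\end{equation}

\emph{Step 3: the norm of $\Lambda$.}
Put $g=\pi^{-1}1_D-A^{-1}1_T$. It has mean zero, and $\|g\|_T^2=1/\pi-1/A$. Let
$K_0\ge\|g\|_T^2$, and let $K_1$ be a constant such that
\begin{equation}\label{K1}
\Big(\int_TgW\Big)^2\le K_1\|\nabla W\|_T^2\qquad\forall~W\in H^1(T).
\end{equation}
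Then $(\int_TgW)^2\,(1/K_1+\kappa^2/K_0)\le\|W\|_\kappa^2$. Decompose
$W=\mean{W}{T}+W'$. The two parts are orthogonal for $(\cdot,\cdot)_\kappa$, and
$\Lambda(W)=\theta\int_TgW'-(1-\theta)\mean{W}{T}$. Consequently the norm of $\Lambda$
dual to $\|\cdot\|_\kappa$ satisfies
\begin{equation}\label{dualnorm}
\|\Lambda\|^2\le\frac{(1-\theta)^2}{\kappa^2A}+\frac{\theta^2K_1}{1+\kappa^2K_1/K_0}.
\end{equation}
In particular \eqref{slice} is integrable over $\kappa\in(0,\infty)$, and we claim that
\begin{equation}\label{inversion}
\ell_T(u)=\frac1\pi\int_0^\infty\big(U(0)-\mean{U}{T}\big)\dd\kappa .
\end{equation}
Indeed, $v=u-\mean{u(\cdot,z)}{T}$ lies in $H^1(T\times\R)$ by Poincar\'e's inequality.
It is continuous along the axis $y=0$, and $v(0,0)=\ell_T(u)$. After mollification in
$z$ it lies in $L^2(\R;H^2_{\rm loc}(T))$ by \eqref{local}, so evaluation at $y=0$
commutes with the Fourier transform. Fourier inversion applies to the mollified
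function, and dominated convergence removes the mollifier.

\emph{Step 4: a bubble correction.}
Let $b=27\lambda_1\lambda_2\lambda_3$, where the $\lambda_i$ are the barycentric
coordinates. Since $b\in H_0^1(T)$, the equation for $U$ gives
$(U,b)_\kappa=q\mean{b}{T}$. For any real $\mu$, set
$\Lambda_\mu=\Lambda-\mu(\cdot,b)_\kappa$. Then \eqref{slice} becomes
\[
U(0)-\mean{U}{T}=\Lambda_\mu(U)+q\Big(\mu\mean{b}{T}+\frac{1-\theta}{\kappa^2A}\Big),
\]
and $\|\Lambda_\mu\|^2=\|\Lambda\|^2-2\mu\Lambda(b)+\mu^2\|b\|_\kappa^2$. Use
$q\Lambda_\mu(U)\ge-\frac1N\|U\|_\kappa^2-\frac N4q^2\|\Lambda_\mu\|^2$ and maximize
over $\mu$. The result is
\begin{multline*}
q\big(U(0)-\mean{U}{T}\big)+\frac1N\|U\|_\kappa^2\\
\ge\frac{Nq^2}4\bigg[\frac{4(1-\theta)}{N\kappa^2A}-\|\Lambda\|^2
+\frac{\big(\theta\mean{b}{D}+(2/N-1)\mean{b}{T}\big)^2}{\|b\|_\kappa^2}\bigg].
\end{multline*}
Integrate in $\kappa$, using \eqref{plancherel}, \eqref{dualnorm} and \eqref{inversion}:
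\begin{equation}\label{criterion}
q\,\ell_T(u)+\frac1N\|\nabla u\|^2_{T\times\R}\ge\frac{Nq^2}{4\pi}\,(J_1+J_2-J_3),
\end{equation}
where
\begin{align*}
J_1&=\frac1A\int_0^\infty\frac{(1-\theta)(4/N-1+\theta)}{\kappa^2}\dd\kappa,\\
J_2&=\int_0^\infty\frac{\big(\theta\mean{b}{D}+(2/N-1)\mean{b}{T}\big)^2}
{\|\nabla b\|_T^2+\kappa^2\|b\|_T^2}\dd\kappa,\\
J_3&=\int_0^\infty\frac{\theta^2K_1}{1+\kappa^2K_1/K_0}\dd\kappa .
\end{align*}
Appendix \ref{app:triangle} shows that $J_1+J_2-J_3\ge0.009$ in both cases of
\eqref{parameters}. This proves \eqref{prism}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cell}}
\label{app:cell}

\begin{proof}
Inequality \eqref{cell} persists when $s_0$ is increased or $\delta$ is decreased, so
the two values of $N$ can be treated separately. Suppose that the claim fails for one of
them. Then for each $j\ge2$ there are a triangle $T_j$ with angles at least
$\vartheta_N$, and an even solution $u_j$ of \eqref{local} in $\omega_{T_j}^j$ with charge
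$q_j$, such that
\[
\|\nabla u_j\|_{\omega_{T_j}^j}=1,\qquad \mean{u_j}{T_j}=0,\qquad
-q_j\,\ell_{T_j}(u_j)>\frac{1-1/j}N .
\]
By scaling we may assume that $T_j$ lies in the plane $z=0$, with area one and centroid
$0$. The charges are bounded by \eqref{inverse}. Along a subsequence, $T_j\to T$ and
$q_j\to q$.

Each compact subset of the open prism over $T$ lies in $\omega_{T_j}^j$ for large $j$.
By Poincar\'e's inequality, a further subsequence of $u_j$ converges weakly in
$H^1_{\rm loc}$ of that prism. The limit $u$ is even, solves \eqref{local}, and has
$\|\nabla u\|_{T\times\R}\le1$.

Formula \eqref{meanvalue}, used on a fixed small ball, gives $u_j(0)\to u(0)$. Let
$\Phi_j$ be linear maps that fix $z$, send $T$ onto $T_j$, and tend to the identity.
The functions $u_j\circ\Phi_j$ are bounded in $H^1(\omega_T^1)$ and converge weakly to
$u$ there. Continuity of the trace gives $\mean{u}{T}=0$. Thus
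$-q\,\ell_T(u)\ge1/N$. Now \eqref{prism} implies $c_0q^2\le0$, so $q=0$, which is a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stability}}
\label{app:stability}

\begin{proof}
Let $\tau\in X_h$ and $u=V\tau$. Fix a panel $T$, and let $N=1$ or $N=2$ according to the
alternative that holds in (A2). Let $u_{\rm e}$ be the even part of $u$ with respect to
the plane of $T$. By (A1) it solves \eqref{local} in $\omega_T$ with $q=q_T(\tau)$, and
$\ell_T(u_{\rm e})=\ell_T(u)$. Denote by $E_T^\pm$ the integral of $|\nabla u|^2$ over the
half-cell $\omega_T^{s_0,\pm}$. By the triangle and Cauchy--Schwarz inequalities,
\[
\|\nabla u_{\rm e}\|^2_{\omega_T}\le\frac12\Big(\sqrt{E_T^+}+\sqrt{E_T^-}\Big)^2
\le\frac{N_T^++N_T^-}2\Big(\frac{E_T^+}{N_T^+}+\frac{E_T^-}{N_T^-}\Big).
\]
The prefactor is at most $N$. Lemma \ref{lem:cell} therefore gives
\[
-q_T(\tau)\,\ell_T(u)\le(1-\delta)\Big(\frac{E_T^+}{N_T^+}+\frac{E_T^-}{N_T^-}\Big).
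\]
For almost every point, if it lies in exactly $k$ half-cells, each of them has overlap
number at least $k$. So the sum of the right-hand sides over $T$ is at most
$(1-\delta)\|\nabla u\|^2_{\R^3}=(1-\delta)\|\tau\|_V^2$. With \eqref{petrov}, this proves
coercivity.

For a function $v$, put $|v|_h^2:=\sum_Th_T\,\ell_T(v)^2$. Since at most three cells
overlap, \eqref{inverse} and \eqref{defect} give
\begin{equation}\label{sums}
\sum_Th_T^{-1}q_T(\tau)^2\le C\|\tau\|_V^2,\qquad |V\tau|_h\le C\|\tau\|_V
\qquad\forall~\tau\in X_h .
\end{equation}
The continuity bound follows from \eqref{petrov} and \eqref{sums}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convergence}}
\label{app:convergence}

\begin{proof}
Take any $\tau_h\in X_h$ and set $e=f-V\tau_h$. By \eqref{variational},
\[
a_h(\sigma_h-\tau_h,\tau)=\sum_Tq_T(\tau)e(x_T)
=a(\sigma-\tau_h,\tau)+\sum_Tq_T(\tau)\,\ell_T(e).
\]
Choosing $\tau=\sigma_h-\tau_h$ and using \eqref{coercive} and \eqref{sums}, we obtain
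\begin{equation}\label{strang}
\|\sigma-\sigma_h\|_V\le C\big(\|\sigma-\tau_h\|_V+|f-V\tau_h|_h\big).
\end{equation}

(a) Apply \eqref{defect} to $V(\sigma-\tau_h)$. This function is continuous near $x_T$,
so it agrees with $e$ at $x_T$ as well as almost everywhere on $T$. Subtracting $\tau_h$
does not change the oscillation. Summation over $T$ gives
$|e|_h\le C_p(\|\sigma-\tau_h\|_V+\osc_p(\sigma))$, and (a) follows from \eqref{strang}.

(b) Let $\Pi_h$ be the $L^2$ projection onto $X_h$, and let $v=V(\sigma-\Pi_h\sigma)$.
The trace and Poincar\'e inequalities give
$\|v-\mean{v}{T}\|_T\le Ch_T^{1/2}\|\nabla v\|_{\omega_T}$. Since
\[
\|\sigma-\Pi_h\sigma\|_V^2=\sum_T\int_T(\sigma-\Pi_h\sigma)(v-\mean{v}{T}),
\]
it follows that
\begin{equation}\label{approx}
\|\sigma-\Pi_h\sigma\|_V^2\le C\sum_Th_T\|\sigma-\Pi_h\sigma\|_T^2 .
\end{equation}
Take $p=2/(1-\alpha)$ if $\alpha<1$, and $p=4$ if $\alpha=1$. The scaled
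Sobolev--Poincar\'e inequality reads
\[
\|\sigma-\mean{\sigma}{T}\|_{L^p(T)}\le C_\alpha h_T^{\alpha-1+2/p}|\sigma|_{H^\alpha(T)} .
\]
It bounds both $\osc_p(\sigma)$ and \eqref{approx} as required.

(c) Fix $\widetilde\sigma\in C(\Gamma)$ and take $\tau_h=\Pi_h\widetilde\sigma$. By
\eqref{approx}, $\tau_h\to\widetilde\sigma$ in $\mathcal H$. The single-layer potential
maps $L^\infty(\Gamma)$ boundedly into $C^{0,3/4}(\R^3)$. Hence the functions
$e=f-V\tau_h$ are uniformly H\"older continuous, and
$|e|_h^2\le C\sum_Th_T^{5/2}\le Ch^{1/2}$. Then \eqref{strang} gives
\[
\limsup_{h\to0}\|\sigma-\sigma_h\|_V\le C\|\sigma-\widetilde\sigma\|_V,
\]
with $C$ independent of $\widetilde\sigma$. Since $C(\Gamma)$ is dense in $\mathcal H$, the
proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:divergence}}
\label{app:divergence}

\begin{proof}
\emph{Part I: a null mode on the plane.}
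For $t>0$, let $e_1=(3,t)$ and $e_2=(-1,t)$. They generate a lattice $\mathcal L$ and
span a parallelogram $P$. The diagonal from $e_1$ to $e_2$ divides $P$ into the triangle
$T(t)={\rm conv}\{0,e_1,e_2\}$ and a congruent one. Their translates by $\mathcal L$ form
a conforming mesh of the plane. For $\lambda=j_1e_1+j_2e_2\in\mathcal L$, write
$\epsilon_\lambda=(-1)^{j_1+j_2}$.

Let $\mathsf S$ denote translation by $e_1$, and put $w=2^{-4}(1-\mathsf S)^41_P$. The
moments of $w$ up to order three vanish, so
\begin{equation}\label{decay}
|Vw(x)|\le C(1+|x|)^{-5}\qquad x\in\R^3 .
\end{equation}
Moreover, $\sum_\lambda\epsilon_\lambda w(\cdot-\lambda)$ is the checkerboard density
$\sum_\lambda\epsilon_\lambda1_P(\cdot-\lambda)$. Its Fourier series is
\[
\sum_{j,k\ {\rm odd}}\frac{-4}{\pi^2jk}\,e^{i\xi_{jk}\cdot y},\qquad
\xi_{jk}=\frac\pi4\Big(j-k,\ \frac{j+3k}t\Big),
\]
because $\xi_{jk}\cdot e_1=\pi j$ and $\xi_{jk}\cdot e_2=\pi k$.

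By \eqref{decay}, $u_*=\sum_\lambda\epsilon_\lambda Vw(\cdot-\lambda)$ converges
absolutely to a continuous function on the plane. There $V$ is the Fourier multiplier
$1/(2|\xi|)$. The Fourier coefficients of $u_*$ are therefore
$-2/(\pi^2jk|\xi_{jk}|)$, and they are absolutely summable.

The two centroids in $P$ are $\frac13(e_1+e_2)$ and $\frac23(e_1+e_2)$. As $j+k$ is even,
$\cos\frac{2\pi(j+k)}3=\cos\frac{\pi(j+k)}3$. So $u_*$ has the same value $8F(t)/\pi^3$ at
both points, where
\begin{equation}\label{series}
F(t)=-\sum_{j,k\ {\rm odd}}
\frac{\cos\big(\pi(j+k)/3\big)}{jk\sqrt{(j-k)^2+(j+3k)^2/t^2}} .
\end{equation}
At every other centroid, $u_*$ takes this value up to sign.

The function $F$ is continuous on $(0,\infty)$. Put
\[
Z=\sum_{k=1,3,5,\dots}\frac{\cos(2\pi k/3)}{k^3}\le-\frac12+\sum_{k\ge3}k^{-3}<0 .
\]
As $t\to0$, dominated convergence leaves only the terms with $j=-3k$, and
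$F(t)\to Z/6<0$. On the other hand, the terms with $j=k$ add up to $-Zt/2$, while all
the others together are bounded by $\sum_{j\ne k}|jk(j-k)|^{-1}<\infty$. Thus
$F(t)\to+\infty$ as $t\to\infty$. Choose a zero $t_*$ of $F$ and set $T_*=T(t_*)$. For this
triangle, $u_*$ vanishes at all centroids.

\emph{Part II: localization.}
After a similarity transformation, we may assume that $T_*\in\mathcal T_1$. On $T_*$, the
mesh $\mathcal T_n$ is the lattice mesh scaled by $1/n$. Let $\varphi$ be a smooth function
on the plane, compactly supported in the interior of $T_*$ and equal to one on some
disc. For large $n$, the density
\[
\tau_n(y)=\sum_{\lambda\in\mathcal L}\epsilon_\lambda\,\varphi(\lambda/n)\,w(ny-\lambda)
\]
is supported in $T_*$ and piecewise constant on $\mathcal T_n$. It equals $\pm1$ on at least
$cn^2$ panels. Apply \eqref{inverse} on their cells, which are disjoint. This is
legitimate because all of $\tau_n$ lies in one plane. We get
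\begin{equation}\label{large}
\|\tau_n\|_V\ge cn^{-1/2}.
\end{equation}

By homogeneity,
$V\tau_n(x)=n^{-1}\sum_\lambda\epsilon_\lambda\varphi(\lambda/n)(Vw)(nx-\lambda)$.
If $x$ is the centroid of a panel in $T_*$, we may subtract
$n^{-1}\varphi(x)u_*(nx)=0$. Then \eqref{decay} gives
\[
|V\tau_n(x)|\le\frac C{n^2}\sum_\lambda\frac{|nx-\lambda|}{(1+|nx-\lambda|)^5}\le\frac C{n^2}.
\]
The remaining centroids lie at a fixed positive distance from the support of $\varphi$.
At those points, \eqref{decay} gives $|V\tau_n|\le Cn^{-4}$.

Distinct centroids of $\mathcal T_n$ are at least $c/n$ apart. Using disjointly supported
bumps, we find $f_n\in\Cb$ that agrees with $V\tau_n$ at all centroids and has
$\|f_n\|_{\Cb}\le C/n$. Suppose that the collocation matrices are invertible for all large
$n$. Then $\tau_n$ is the collocation solution for the data $f_n$. By \eqref{large}, the
solution operators from $\Cb$ to $\mathcal H$ have norms at least $cn^{1/2}$. The uniform
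boundedness principle supplies the required $f$.
\end{proof}

\subsection{Verification of the examples}
\label{app:examples}

In Example 1 all panels are coplanar, so (A1) holds and the cells are disjoint.

\vskip 0.2cm
\emph{Example 2.}
We must check (A1) and $N_T^++N_T^-\le4$. Cover $\Gamma$ by finitely many balls, in each of
which $\Gamma$ is a cone with apex at the centre. For small $h$, any cell and all cells
meeting it lie in one of these balls. So it is enough to consider a cone.

In case (ii), the cone has at most three faces, and any two of them are adjacent. The
inward normal from an interior point of a face misses the other faces, because the
dihedral angles are at least $90^\circ$. By convexity, the outer half-cells miss $\Gamma$
and are pairwise disjoint. An interior point lies in at most one cell per face. So the
overlap numbers are one outside and at most three inside.

In case (i), the cone is a union of coordinate quarter-planes, and it meets a sphere about
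the apex in one simple closed curve. In particular, each half-axis borders none or
exactly two of the quarter-planes. A normal line through an interior point of a face
therefore meets the cone nowhere else, which is (A1). A point of an open octant lies in
at most one cell for each wall of that octant contained in $\Gamma$. If some octant has
all three walls in $\Gamma$, these walls form the whole cone, and the overlap numbers are
at most three and one. Otherwise both numbers are at most two.

\vskip 0.2cm
\emph{Example 3.}
For small $h$, the surface $\Gamma$ is a normal graph over $\Sigma$, with height $O(h^2)$
and slope $O(h)$. Moreover, $\mathsf p$ changes areas and Euclidean distances by factors
$1+O(h^2)$. These are the standard estimates for flat panels, see \cite{nedelec}.

Suppose that $y+z\nu_T=y'+z'\nu_{T'}$ with $T\ne T'$, $y\in T$ and $y'\in T'$. Write
$d=\dist(y,\partial T)$ and $d'=\dist(y',\partial T')$, and assume $|z|<s_0d$ and
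$|z'|\le s_0d'$. Then $|y-y'|\le2s_0h$. On this scale, $\Gamma$ is a graph of slope $O(h)$
over the plane of $T$. Let $\Pi$ be the orthogonal projection onto that plane. The
triangles $T$ and $\Pi T'$ have disjoint interiors, so $|y-\Pi y'|\ge d+d'/2$ for small
$h$. But $|y-\Pi y'|\le Ch|z'|\le Chs_0d'$. Since $d>0$, this is impossible for small $h$.
Hence (A1) holds and the cells are disjoint.

Let $\widetilde\sigma=\sigma\circ\mathsf p$, and let $\widetilde\sigma_h$ be the collocation
solution for the data $V\widetilde\sigma$ on $\Gamma$. Since $\sigma$ is smooth,
Theorem \ref{thm:convergence}(b) gives
$\|\widetilde\sigma-\widetilde\sigma_h\|_V\le Ch^{3/2}$. The geometric estimates give
$|V\widetilde\sigma-f|\le Ch^2$ on $\Gamma$. For $\tau=\sigma_h-\widetilde\sigma_h$,
\eqref{coercive} and \eqref{sums} then yield
\[
\delta\|\tau\|_V^2\le Ch^2\sum_T|q_T(\tau)|
\le Ch^2\Big(\sum_Th_T\Big)^{1/2}\|\tau\|_V\le Ch^{3/2}\|\tau\|_V .
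\]
This proves \eqref{smooth}.

\section{Estimates on a triangle}
\label{app:triangle}

We keep the notation of Appendix \ref{app:prism} and bound the three integrals in
\eqref{criterion}.

\subsection{The constant $K_1$}

In polar coordinates, $T=\{r\le R(\phi)\}$ with $R\ge1$. The function $m=R^2/(2A)$ has
integral one over $[0,2\pi]$. Let $M$ be the periodic function of mean zero with
$M'=m-1/(2\pi)$. Define a vector field $G$ on $T$ by its polar components
\[
G_r=\frac mr\Big(\min(r^2,1)-\frac{r^2}{R^2}\Big),\qquad G_\phi=-2rM\,1_{r<1}.
\]
Its normal component is continuous across $r=1$ and vanishes on $\partial T$. Also
\[
{\rm div}\,G=\big(2m1_D-A^{-1}\big)+\big(\pi^{-1}-2m\big)1_D=g .
\]
Hence \eqref{K1} holds for any $K_1\ge\|G\|_T^2$. Integration in $r$ gives
\begin{equation}\label{flux}
\|G\|_T^2=\int_0^{2\pi}m^2\Big(\ln R-\frac12\Big)\dd\phi+\frac1{4A}+\int_0^{2\pi}M^2\dd\phi .
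\end{equation}

The covariance matrix $\mathsf C$ of the uniform distribution on $T$ has trace $\chi A/9$
and determinant $A^2/108$. For a linear form $l$ with vertex values $l_1,l_2,l_3$, we have
$l_1+l_2+l_3=0$. The integration formula for barycentric monomials then gives
$\mean{l^2}{T}=\frac1{12}\sum l_i^2$ and $\mean{l^4}{T}=\frac{12}5\mean{l^2}{T}^2$. By
polarization,
\[
\mean{|y|^4}{T}=\frac45\big(3({\rm tr}\,\mathsf C)^2-4\det\mathsf C\big)
=\frac4{135}A^2(\chi^2-1).
\]
It follows that
\[
\int m^2=\frac{\mean{|y|^2}{T}}A=\frac\chi9,\qquad
\int m^2R^2=\frac{3\mean{|y|^4}{T}}{2A}=\frac2{45}A(\chi^2-1).
\]
Jensen's inequality with the weight $m^2$ yields
\[
\int m^2\ln R\le\frac\chi{18}\ln\Big(\frac25A\big(\chi-\chi^{-1}\big)\Big).
\]

For the last term of \eqref{flux}, let $m_k=\int me^{ik\phi}\dd\phi$. Parseval's identity
gives
\[
\int M^2=\frac1\pi\sum_{k\ge1}\frac{|m_k|^2}{k^2}
\le\frac14\Big(\int m^2-\frac1{2\pi}\Big)+\frac3{4\pi}|m_1|^2 .
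\]
Here $|m_1|$ is the length of the vector $\mean{y/|y|}{T}$. By Winternitz's theorem, a line
through the centroid of a plane convex body leaves at least $4/9$ of the area on each
side \cite{grunbaum}. So $|\mean{{\rm sgn}(n\cdot y)}{T}|\le1/9$ for every unit vector $n$.
For a unit vector $e$, we have
\[
\frac{e\cdot y}{|y|}=\frac14\int_{\mathbb S^1}(e\cdot n)\,{\rm sgn}(n\cdot y)\dd n,
\qquad \int_{\mathbb S^1}|e\cdot n|\dd n=4 .
\]
Therefore $|m_1|\le1/9$. Altogether,
\begin{equation}\label{K1bound}
\|G\|_T^2\le\frac\chi{18}\Big[\ln\Big(\frac25A\big(\chi-\chi^{-1}\big)\Big)-1\Big]
+\frac1{4A}+\frac\chi{36}-\frac1{8\pi}+\frac1{108\pi}.
\end{equation}
For $A\ge9$ and $\chi\ge\sqrt3$, the square bracket is positive, so the right-hand side
increases with $\chi$.

\subsection{The three integrals}

The function $(1-\theta)(4/N-1+\theta)$ decreases on $0\le\theta\le1$. The upper bound in
\eqref{theta} thus gives
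\begin{equation}\label{J1}
J_1\ge\frac\pi{4\sqrt2\,A}\Big(\frac4N-\frac12\Big).
\end{equation}
With $\gamma=8^{-1/2}$ and $\beta=(K_1/K_0)^{1/2}$, the same bound gives
\begin{equation}\label{J3}
J_3\le K_1\int_0^\infty\frac{\dd\kappa}{(1+\gamma^2\kappa^2)^2(1+\beta^2\kappa^2)}
=\frac{\pi K_1}2\,\frac{\beta+\gamma/2}{(\beta+\gamma)^2}.
\end{equation}

For $J_2$, we use $\sum_i|\nabla\lambda_i|^2=\chi/A$ to compute
\[
\mean{b}{T}=\frac9{20},\qquad \mean{b}{D}=1-\frac{9\chi}{8A},\qquad
\|\nabla b\|_T^2=\frac{81}{20}\chi,\qquad \|b\|_T^2=\frac{81}{280}A .
\]
The second value comes from writing $\lambda_i=\frac13+l_i$, so that
$b=1-\frac92\sum l_i^2+27l_1l_2l_3$. These formulas show that $J_2$ decreases with $\chi$
in the range \eqref{parameters}. Let $E(x)=e^x\,{\rm erfc}\sqrt x$. For $\mu\ge0$ and
$P,Q>0$,
\[
\int_0^\infty\frac{e^{-\mu\kappa^2}}{P+Q\kappa^2}\dd\kappa
=\frac\pi{2\sqrt{PQ}}\,E\Big(\frac{\mu P}Q\Big).
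\]
Put $x=14\chi/A$, $b_1=\mean{b}{D}$ and $b_0=\frac9{20}(2/N-1)$. The lower bound in
\eqref{theta} now gives
\begin{equation}\label{J2}
J_2\ge\frac\pi{2\|\nabla b\|_T\|b\|_T}
\Big(b_1^2E(x/4)+2b_0b_1E(x/8)+b_0^2\Big).
\end{equation}

By the monotonicity in $\chi$, it remains to evaluate \eqref{K1bound}--\eqref{J2} at the two
extreme values in \eqref{parameters}. Every decimal below is rounded in the
unfavourable direction.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcc}
\toprule
 & $N=1$ & $N=2$\\
\midrule
$A,\quad\chi$ & $9\sqrt3,\quad5/\sqrt3$ & $9,\quad2$\\
$\frac25A(\chi-\chi^{-1})$ & $396/25$ & $27/5$\\
$K_1,\quad K_0$ & $0.3421,\quad0.2542$ & $0.1228,\quad0.2072$\\
$b_1,\quad b_0,\quad x$ & $19/24,\quad9/20,\quad70/27$ & $3/4,\quad0,\quad28/9$\\
$\pi/(2\|\nabla b\|_T\|b\|_T)\ge$ & $0.2163$ & $0.3420$\\
$E(x/4)\ge$ & $0.487$ & $0.462$\\
$E(x/8)\ge$ & $0.581$ & not needed\\
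\midrule
$J_1\ge$ & $0.124$ & $0.092$\\
$J_2\ge$ & $0.199$ & $0.088$\\
$J_3\le$ & $0.314$ & $0.145$\\
\midrule
$J_1+J_2-J_3\ge$ & $0.009$ & $0.035$\\
\bottomrule
\end{tabular}
\end{center}
This completes the proof of Lemma \ref{lem:prism}.

\vskip 0.2cm
\emph{Square panels.}
For $T=[-1,1]^2$ we have $A=4$, $\int m^2=1/6$, $\int m^2R^2=7/30$ and $m_1=0$. The argument
leading to \eqref{K1bound} allows $K_1=0.01$. Take $N=2$ and $\mu=0$ in Step 4 of
Appendix \ref{app:prism}, so that $J_2$ is dropped. Then $J_1\ge0.2$ by \eqref{J1}, and
$J_3\le\pi K_1/(4\gamma)\le0.03$. So \eqref{prism} holds for $N=2$, and hence for $N=1$.
This justifies Remark \ref{rem:square}.

\end{document}
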